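\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{proper}[theo]{Property}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{The probability of nonexistence of local configurations\\ in the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a family of local configurations is absent from a large ball, for the ferromagnetic Ising model on a torus with potentials depending on the size. Coupier determined its logarithm up to constant factors, for one type of family and under a strong magnetic field. In every dimension $d\ge2$, we determine its order for all potentials and all families of nonempty configurations. When the potentials diverge, we obtain its exact asymptotics as the minimum of a discrete variational problem. For the families considered by Coupier, this answers his question on the existence of a limiting constant. For other families, the exponent may be of surface order.
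\end{abstract}

\section{Introduction}

For the binomial random graph, Janson, {\L}uczak and Ruci\'nski \cite{JLR} determined up to a constant factor the logarithm of the probability that a fixed subgraph is absent. Finding the constant is a harder problem, in which phase transitions appear; see Mousset et al.\ \cite{MNPS} and Jenssen et al.\ \cite{JPPS}. We consider the same two questions for local configurations of the Ising model.

Fix $d\ge1$, $q\in[1,\infty]$ and an integer $\rho\ge1$. Two points of $\Z^d$ are neighbors if $0<\|x-y\|_q\le\rho$, and $\V$ denotes the number of neighbors of a point. Reducing modulo $n$ gives a graph with vertex set $V_n$ and edge set $E_n$. We identify a spin configuration with its set $\sigma$ of positive vertices. Let $\partial\sigma$ be the set of edges with exactly one endpoint in $\sigma$, and $\gamma(\sigma)=|\partial\sigma|$ its \emph{perimeter}. The Ising measure with magnetic field $a$ and pair potential $b$ is
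\[
\mu(\sigma)=\frac{W(\sigma)}{Z},\qquad W(\sigma)=\exp\bigl(2a|\sigma|-2b\gamma(\sigma)\bigr),
\]
and $W(\sigma)$ is the \emph{weight} of $\sigma$. The same definitions of perimeter and weight apply to finite subsets of $\Z^d$. The potentials may depend on $n$. By symmetry we take $a\le0$.

Fix an integer $r\ge1$ and write $B_y=B(y,r)$ for the ball of center $y$ in the graph distance. A \emph{local configuration} is a subset of $B_0$. A \emph{family} is a nonempty set $\F$ of nonempty local configurations. We say that $\sigma$ \emph{shows} $\F$ at $y$ if $(\sigma\cap B_y)-y\in\F$. For $r\le R<n/(2\rho)$, put
\[
D=B(0,R),\qquad \Lambda=B(0,R-r),\qquad \N=\{\sigma:\ \sigma\text{ shows }\F\text{ at no }y\in\Lambda\}.
\]
So $\N$ is the event that no member of $\F$ occurs in $D$.

Let $w<1$ be the weight of some local configuration, and let $\mathcal C_r(w)$ be the family of local configurations of weight at most $w$. The main theorem of Coupier \cite[Theorem 4.1]{C10} concerns $\F=\mathcal C_r(w)$. It states that
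\begin{equation}\label{old}
\exp(-KR^dw)\le\mu(\N)\le\exp(-K'R^dw)
\end{equation}
if $b\ge0$, $a+2\V b\le0$ and $w$ is below an explicit constant. Coupier asks whether $(R^dw)^{-1}\ln\mu(\N)$ has a limit, and addresses the case where $b$ and $R^dw$ are constant.

Other related results are Poisson or exponential approximations. They are proved for local configurations in a strong field in \cite{C06,C08}, for large contours by Ferrari and Picco \cite{FP}, and for growing patterns at fixed temperature by Abadi et al.\ \cite{ACRV} and Chazottes and Redig \cite{CR}. Their errors are additive, so they do not give $\ln\mu(\N)$ for all $R$. To our knowledge, \eqref{old} is the best available estimate of this logarithm for diverging potentials.

Our only standing hypothesis is
\begin{equation}\label{H}
a\le0\le b,\qquad\text{and moreover } a+b\le0 \text{ if } d=1.\tag{H}
\end{equation}

Our first goal is to remove the strong field from \eqref{old}. Theorem \ref{bounds} shows that the upper bound always holds. The lower bound holds up to a necessary factor between $1/2$ and $1$, provided $B_0$ is convex, as it is for the usual lattices.

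Our second goal is the exact exponent, for an arbitrary family. We define explicit numbers $\theta_-$ and $\theta_+$, which represent the densities of clumps of occurrences in the negative and positive phases, and set
\begin{equation}\label{M}
M=\min_{S\in\N}\bigl\{2|a|\,|S|+2b\gamma(S)+\theta_+|\Lambda\cap S|+\theta_-|\Lambda\setminus S|\bigr\}.
\end{equation}
Theorem \ref{exact} states that $\ln\mu(\N)\sim-M$ whenever $|a|+b$, $R$ and $M$ tend to infinity. No relation between $a,b,R$ and $n$ is required beyond \eqref{H}, and no convexity. Theorem \ref{limit} solves \eqref{M} for $\mathcal C_r(w)$ and answers Coupier's question as $w\to0$. Corollary \ref{order} gives the order of the exponent for all potentials and all families when $d\ge2$. We do not compute the constant for bounded potentials, and we do not treat $d=1$ with $a+b>0$, where the lower bound in \eqref{old} is false.

Several ideas are borrowed. Conditioning on the surroundings of disjoint blocks is the method of \cite{C10}. Counting clumps rather than occurrences follows Aldous \cite{A}. Separating small and large contours is standard in the study of phase separation \cite{DKS}, and a competition between a weak field and a surface cost similar to \eqref{M} was studied by Schonmann and Shlosman \cite{SS}.

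Section \ref{s2} defines $\theta_\pm$. Section \ref{s3} collects the tools. Section \ref{s4} contains the bounds valid for all potentials, and Section \ref{s5} the exact exponent.

\section{Local configurations and their clusters}\label{s2}

From now on, distances and diameters refer to the $L_\infty$ distance; only balls refer to the graph distance. Positive constants $c,C$ may change from line to line. They depend only on $d,q,\rho,r$ and on the parameters written as subscripts. The size $n$ is always larger than such a constant. Put
\[
h=-2a,\qquad J=2b,\qquad s=h+J,\qquad \En(S)=h|S|+J\gamma(S),
\]
so that $W=e^{-\En}$, and
\[
\ell=2\rho r,\qquad \beta=|B_0|,\qquad m=\V\beta+1,\qquad \tau=e^{-ms}.
\]
Since $\partial(S\triangle T)=\partial S\triangle\partial T$, we have $W(S\triangle T)\ge W(S)W(T)$.

A nonempty set of vertices is \emph{linked} if it is connected by steps of length at most $2\ell$. The \emph{clusters} of $\sigma$ are its maximal linked subsets. The weight of $\sigma$ is the product of the weights of its clusters. As $B_y$ has diameter $\ell$, it meets at most one cluster. At most $C^k$ linked sets of size $k$ contain a given vertex.

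A local configuration has $\En\le(m-1)s$, hence weight at least $e^s\tau$. A nonempty finite set $U\subset\Z^d$ has $W(U)\le e^{-s}$. Moreover, under \eqref{H},
\begin{equation}\label{big}
|U|>m^2\quad\Longrightarrow\quad W(U)\le\tau .
\end{equation}
For $d=1$ this follows from $h\ge s/2$. For $d\ge2$, a point is determined by the two lines through it in directions $e_1$ and $e_2$, so $|U|\le\gamma(U)^2$, and both $|U|$ and $\gamma(U)$ exceed $m$.

For a family $\F$, define
\[
\theta(\F)=\sum_U W(U),
\]
where $U$ runs over the linked subsets of $\Z^d$ that have at most $m^2$ vertices and show $\F$ somewhere, \emph{one set being taken in each translation class}. This sum has a bounded number of terms, and
\begin{equation}\label{thetasize}
e^s\tau\le\max_{\eta\in\F}W(\eta)\le\theta(\F)\le Ce^{-s}.
\end{equation}
The cutoff $m^2$ is unimportant: by \eqref{big} and \eqref{thetasize}, raising it to $L$ multiplies the sum by at most $1+C_Le^{-s}$.

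Write $\eta^*=B_0\setminus\eta$ and $\F^*=\{\eta^*:\eta\in\F\}$. We set
\[
\theta_-=\theta(\F),\qquad
\theta_+=\begin{cases}\theta(\F^*)&\text{if }B_0\notin\F,\\ \theta_-&\text{if }B_0\in\F.\end{cases}
\]
The second case is a convention, for which $M=\theta_-|\Lambda|$.

We call $B_0$ \emph{convex} if it contains every lattice point of its convex hull. This holds if $q\in\{1,\infty\}$, if $\rho=1$, or if $r=1$. It also holds if $d\le2$, since lattice polygons have unimodular triangulations. We do not know whether it holds for all parameters.

\begin{lemm}\label{convex}
If $B_0$ is convex, then $\gamma(U\cap B_0)\le\gamma(U)$ for every finite $U\subset\Z^d$. If $B_0$ is convex or $a+\V b\le0$, then $W(U)\le W(U\cap B_0)$, and therefore $w\le\theta(\mathcal C_r(w))\le Cw$.
\end{lemm}

\begin{proof}
The perimeter of $U$ is the sum, over the neighbors $v$ of $0$, of the number of maximal progressions $x,x+v,\dots,x+jv$ in $U$. A convex set meets a progression in a progression or not at all. If $h\ge\V J$, adding a vertex never decreases $\En$.
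\end{proof}

\section{The tools}\label{s3}

The first tool is the Edwards--Sokal coupling \cite{ES}, together with the comparison inequality for random-cluster measures \cite[Chapters 1 and 3]{G2}. Add a ghost vertex $\mathfrak g$, with negative spin, joined to every vertex. Let $\PP$ be the bond percolation in which edges of $E_n$ are open with probability $\tanh b$ and ghost edges with probability $\tanh|a|$. They are closed with probability at most $2e^{-J}$ and $2e^{-h}$ respectively.

\begin{proper}\label{ES}
One can couple $\sigma\sim\mu$ with a random set $\omega$ of open edges so that:
\begin{enumerate}
\item[(i)] open edges join equal spins;
\item[(ii)] the law of $\omega$ stochastically dominates $\PP$;
\item[(iii)] given $\omega\cap E_n$, each open component $V$ of $(V_n,\omega\cap E_n)$ is negative with probability $(1+e^{-h|V|})^{-1}$.
\end{enumerate}
In particular, $\mu(F\subset\partial\sigma)\le(2e^{-J})^{|F|}$ for every $F\subset E_n$.
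\end{proper}

\begin{lemm}\label{blocks}
Let $Q_1,\dots,Q_k$ be disjoint sets of vertices. Split each $Q_i$ into a \emph{core}, having no neighbor outside $Q_i$, and a \emph{frame}. Let $A_i$ be an event depending on $\sigma\cap Q_i$. Let $O_i$ be an increasing event depending on the edges within $Q_i\cup\{\mathfrak g\}$, with $\PP(O_i)\ge p$. Suppose that $A_i$ has conditional probability at least $t$ given any configuration of the frame compatible with $\omega\in O_i$. Then the probability that no $A_i$ occurs is at most $(1-pt)^k$.
\end{lemm}

\begin{proof}
Given the spins outside the cores, the cores are independent and each depends only on its frame. So the probability is at most $\EE(1-t)^{\#\{i:\,\omega\in O_i\}}$. This is the mean of a decreasing function of $\omega$, and the $O_i$ are independent under $\PP$.
\end{proof}

The second tool is a decomposition into contours. Two edges of $E_n$ are \emph{adjacent} if they have endpoints at distance at most $\ell$. An \emph{animal} is a nonempty set of edges connected for this relation. The \emph{contours} of $S$ are the maximal animals in $\partial S$. The diameter of an animal $\Gamma$, meaning that of its set of endpoints, is at most $2\ell|\Gamma|$. Its \emph{hull} $\widehat\Gamma$ is the set of vertices within distance $10\ell|\Gamma|$ of an endpoint; thus $|\widehat\Gamma|\le C|\Gamma|^d$. We call $\Gamma$ \emph{long} if $|\Gamma|\ge n/(20\ell)$, in which case $\widehat\Gamma=V_n$, and \emph{short} otherwise.

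A given vertex lies in the hull of at most $C^j$ animals with $j$ edges. Hence, for $\lambda$ larger than a constant, every vertex $x$ and every $k\ge1$,
\begin{equation}\label{peierls}
\sum_{\Gamma:\ x\in\widehat\Gamma,\ |\Gamma|\ge k}e^{-\lambda|\Gamma|}\le e^{-\lambda k/2}.
\end{equation}

\begin{lemm}\label{contour}
Let $d\ge2$. A short contour $\Gamma$ is the boundary of a unique set $U_\Gamma$ contained in the smallest box containing its endpoints. Consequently, every $S\subset V_n$ is the symmetric difference of the sets $U_\Gamma$ of its short contours and of a set $T(S)$ whose contours are the long contours of $S$.
\end{lemm}

\begin{proof}
Lift $S$ periodically to $\Z^d$, and lift $\Gamma$ to a finite contour of this set. A cycle of diameter at most $\rho$ meets the boundary of the set in an even number of edges, all adjacent to one another. So it meets $\Gamma$ in an even number of edges. Such cycles generate all cycles modulo $2$: each edge is closed into one by a monotone nearest-neighbor path, and nearest-neighbor cycles are sums of unit squares. Thus $\Gamma$ is the boundary of a set, unique up to complementation. The complement of the box is connected and touches no edge of $\Gamma$, so exactly one of the two choices lies in the box.
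\end{proof}

The third tool gives lower bounds. Put
\[
\pi=1\quad\text{if }a+b\le0,\qquad \pi=(1+e^{an^d})^{-1}\ge\tfrac12\quad\text{otherwise}.
\]

\begin{lemm}\label{nolarge}
There are constants $L_1$ and $s_1$ such that, under \eqref{H} and for $s\ge s_1$, the event $\mathcal G$ that every cluster of $\sigma$ meeting $D$ has fewer than $L_1$ vertices satisfies
$\mu(\mathcal G)\ge\pi e^{-(|D|+1)\tau}$.
\end{lemm}

\begin{proof}
In each of two cases we define a set $X$ that decreases with $\omega$. We let $O_x$ be the increasing event that no linked subset of $X$ of size $L_1$ contains $x$.

Suppose $h\ge J$. Let $X$ be the set of vertices whose ghost edge is closed, so that $\sigma\subset X$. For $L_1$ and then $s_1$ large, $\PP(O_x^c)\le(Ce^{-s/3})^{L_1}\le\tau/2$. Property \ref{ES} and the Harris inequality give $\mu(\mathcal G)\ge(1-\tau/2)^{|D|}\ge e^{-|D|\tau}$.

Suppose $J>h$, so that $d\ge2$. Under $\PP$, an edge of $E_n$ is closed with probability at most $e^{-s/3}$. Let $X$ be the union of the hulls of the animals all of whose edges are closed. We claim that, for $L_1$ and $s_1$ large,
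\begin{equation}\label{half}
\PP\bigl(|A\cap X|\ge|A|/2\bigr)\le5e^{-(m+1)s}\qquad\text{whenever }|A|\ge L_1 .
\end{equation}
Let $k=6(m+1)$. By \eqref{peierls} and Markov's inequality, closed animals with at least $k$ edges cover a quarter of $A$ by their hulls with probability at most $4e^{-(m+1)s}$. If the smaller closed animals cover a quarter of $A$, then at least $c|A|$ edges are closed among the at most $C|A|$ edges within distance $10\ell k$ of $A$. This has probability at most $2^{C|A|}e^{-cs|A|/3}\le e^{-(m+1)s}$, which proves \eqref{half}.

Apply \eqref{half} to $V_n$ and to the linked sets of size $L_1$ containing $x$. For $s_1$ large, the increasing events $\{|X|<n^d/2\}$ and $O_x$, $x\in D$, each have $\PP$-probability at least $1-\tau/2$. So $\omega$ satisfies them all with probability at least $e^{-(|D|+1)\tau}$.

In that case no long animal is closed. By Lemma \ref{contour}, each open component of $(V_n,\omega\cap E_n)$ either contains $V_n\setminus X$ or misses it. The one that contains it has more than $n^d/2$ vertices. By Property \ref{ES}(iii), it is negative with conditional probability at least $\pi$. Then $\sigma\subset X$, and $\mathcal G$ occurs.
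\end{proof}

\begin{lemm}\label{lower}
Assume \eqref{H} and $s\ge s_1$. For $S\in\N$, let $\mathcal B(S)$ be the set of linked $U\subset V_n$ with $|U|<L_1$ and $S\triangle U\notin\N$. Then
\[
\mu(\N)\ge\pi\exp\Bigl(-\En(S)-(|D|+1)\tau-\sum_{U\in\mathcal B(S)}W(U)\Bigr).
\]
\end{lemm}

\begin{proof}
Let $\mathcal G'$ be the set of $\sigma\in\mathcal G$ with no cluster in $\mathcal B(S)$. Removing such clusters from an element of $\mathcal G$ gives an element of $\mathcal G'$. Weights are multiplicative, so
\[
\mu(\mathcal G)\le\mu(\mathcal G')\prod_{U\in\mathcal B(S)}(1+W(U)).
\]
If $\sigma\in\mathcal G'$, then $\sigma\triangle S\in\N$, because each $B_y$ meets at most one cluster of $\sigma$. The map $\sigma\mapsto\sigma\triangle S$ is injective and multiplies weights by at least $W(S)$. Hence $\mu(\N)\ge W(S)\mu(\mathcal G')$, and Lemma \ref{nolarge} concludes.
\end{proof}

\section{Exponential bounds for all potentials}\label{s4}

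\begin{theo}\label{bounds}
There are positive constants $K,K',n_0$, depending only on $d,q,\rho,r$, such that the following holds under \eqref{H}, for $n\ge n_0$ and $r\le R<n/(2\rho)$.
\begin{enumerate}
\item[(i)] For every family, $\mu(\N)\ge\pi\exp(-KR^d\theta_-)$.
\item[(ii)] For $\F=\mathcal C_r(w)$, $\mu(\N)\le\exp(-K'R^dw)$.
\item[(iii)] For $\F=\mathcal C_r(w)$, if $B_0$ is convex or $a+\V b\le0$, then
\[
\pi\exp(-KR^dw)\le\mu(\N)\le\exp(-K'R^dw).
\]
\end{enumerate}
\end{theo}

Under the hypotheses of \eqref{old} we have $\pi=1$, so (iii) contains \eqref{old}, apart from the values of the constants.

The factor $\pi$ cannot be omitted. Take $a=0$ and let $w=e^{-\V J}$ be the weight of a single vertex. Then $\N$ is the event that $D$ is entirely negative, so $\mu(\N)\le1/2$, however small $R^dw$ is.

The same example shows that some restriction is needed when $d=1$. For $\rho=r=1$, the measure converges as $n\to\infty$ to a symmetric Markov chain, and $\mu(\N)$ tends to $\frac12(1+\sqrt w)^{-2R}$. The exponent is then of order $R\sqrt w$ rather than $Rw$.

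\begin{proof}[Proof of Theorem \ref{bounds}]
(i) If $s<s_1$, each spin is negative with conditional probability at least $c$ given all the others. So $\mu(\N)\ge c^{|D|}$, while $\theta_-\ge e^{-ms_1}$. If $s\ge s_1$, apply Lemma \ref{lower} with $S=\varnothing$. Each translation class of linked sets of size less than $L_1$ has at most $C$ members showing $\F$ at a given point. The sum over $\mathcal B(\varnothing)$ is therefore at most $C|\Lambda|\theta_-$. Finally, $\tau\le\theta_-$.

(ii) Choose at least $cR^d$ points $y_i\in\Lambda$ such that the balls $Q_i=B(y_i,r+1)$ are disjoint. We use Lemma \ref{blocks} with cores $B_{y_i}$, where $A_i$ is the event that $\F$ is shown at $y_i$. It suffices to obtain $p\ge c$ and $t\ge cw$. Let $\eta$ have weight $w$. Given a negative frame, $\eta$ occurs with probability at least $2^{-\beta}w$, since all weights are at most $1$.

If $h\ge1$, let $O_i$ be the event that all ghost edges of $Q_i$ are open. It forces a negative frame.

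If $h<1$ and $J\le\beta$, let $O_i$ be the sure event. Given any frame, $\eta$ has probability at least $c$.

If $h<1$ and $J>\beta$, let $O_i$ be the event that all edges of $E_n$ within $Q_i$ are open. It forces a monochrome frame. Given a positive frame, a local configuration $\zeta$ has probability at least $2^{-\beta}e^{-h|\zeta|-J\gamma(\zeta^*)}$. If $\gamma(\eta^*)\le\gamma(\eta)$, the choice $\zeta=\eta$ gives at least $2^{-\beta}w$. Otherwise
\[
\En(\eta^*)\ge J\gamma(\eta)+J\ge\En(\eta),
\]
so $\eta^*\in\mathcal C_r(w)$, and the choice $\zeta=\eta^*$ gives at least $(2e)^{-\beta}w$.

(iii) Combine (i), (ii) and Lemma \ref{convex}.
\end{proof}

\section{The exact exponent}\label{s5}

\subsection{Motivation}

The last proof uses a special feature of $\mathcal C_r(w)$: at weak field, this family is no rarer in the positive phase than in the negative one. A general family may be much rarer in the positive phase. The system can then avoid it by creating the positive phase on a set $S$, at cost $\En(S)$, and by suppressing the remaining clumps in each phase. The interface must itself avoid $\F$. This leads to the functional
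\[
\Phi(S)=\En(S)+\theta_+|\Lambda\cap S|+\theta_-|\Lambda\setminus S|,
\]
whose minimum over $\N$ is the number $M$ of \eqref{M}.

\subsection{The main results}

In the next two theorems, the potentials, the radius $R$ and the family may all depend on $n$, and limits are taken as $n\to\infty$.

\begin{theo}\label{exact}
Assume \eqref{H}, $|a|+b\to\infty$ and $R\to\infty$. Then, for arbitrary families,
\[
\tfrac12\,e^{-(1+o(1))M}\le\mu(\N)\le3\,e^{-(1-o(1))M}.
\]
In particular, $\ln\mu(\N)\sim-M$ if $M\to\infty$. If $a+b\le0$, then $\ln\mu(\N)\sim-\theta_-|\Lambda|$, whether or not this quantity diverges.
\end{theo}

Let $P$ be the convex hull of $B(0,1)$ in $\mathbb R^d$, and $\kappa$ its volume.

\begin{theo}\label{limit}
Assume \eqref{H}, and let $\F=\mathcal C_r(w)$ with $w\to0$ and $R\to\infty$. Suppose that $a+b\le0$, or else that $B_0$ is convex and $R^dw\to\infty$. Then
\[
\ln\mu(\N)\sim-\kappa\,\theta_-R^d .
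\]
\end{theo}

Under the hypotheses of \eqref{old}, with $w\to0$ and $R\to\infty$, the ratio $(R^dw)^{-1}\ln\mu(\N)$ therefore converges if and only if the explicit ratio $\theta_-/w$ does. For instance, let $b>0$ be fixed, $a\to-\infty$ and $w=W(\eta)$ for a fixed $\eta$. Whatever the growth of $R$, the limit is
\[
-\kappa\sum_U e^{-2b(\gamma(U)-\gamma(\eta))},
\]
summed over the translation classes of sets $U\subset B_0$ with $|U|=|\eta|$ and $\gamma(U)\ge\gamma(\eta)$. This differs from the expression printed in \cite[Section 4]{C10}, which in particular counts translates separately and has no factor $\kappa$.

\begin{coro}\label{order}
Let $d\ge2$. Uniformly over $a\le0\le b$, all families, $n\ge n_0$ and $r\le R<n/(2\rho)$,
\[
c(1+M')\le1-\ln\mu(\N)\le C(1+M'),
\]
where
\[
M'=\min\bigl\{\theta_-R^d,\ \ \theta_+R^d+|a|n^d,\ \ (\theta_++|a|)R^d+bR^{d-1}\bigr\}.
\]
\end{coro}

The three terms correspond to staying in the negative phase, reversing the whole torus, and reversing the ball only.

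The minimizer in \eqref{M} may be none of these three sets. On the square lattice with $r=1$, let $\F=\{\{0\}\}$, so that isolated positive vertices are forbidden. Let $J\to\infty$ and
\[
h=o(e^{-4J}),\qquad R\sim tJe^{4J},\qquad hn^2/(JR)\to\infty,
\]
with $t>0$ fixed. Then
\begin{equation}\label{example}
-\frac{\ln\mu(\N)}{JR}\longrightarrow
\begin{cases}2t&\text{if }t\le2+\sqrt2,\\ 8-4/t&\text{if }t\ge2+\sqrt2.\end{cases}
\end{equation}
Indeed, $\theta_-\sim e^{-4J}$, $\theta_+\le Ce^{-16J}$ by Lemma \ref{convex}, and $n/R\to\infty$. A set containing a full row or column has $|S|\ge n^2/2$ or $\gamma(S)\ge n$, so it is not a minimizer. If any other set $S$ meets $4uR$ rows and columns in total, then $\gamma(S)\ge8uR$. Given this total, $|\Lambda\cap S|$ is asymptotically largest for $S=\Lambda\cap[-uR,uR]^2$. This set belongs to $\N$ unless it is a single point, and for $u\le1$ its perimeter is $8uR+O(1)$. Hence $M/(JR)$ tends to the minimum over $u\in[0,1]$ of $8u+t\,\mathrm{area}(P\setminus[-u,u]^2)$. The area is $2-4u^2$ for $u\le1/2$ and $4(1-u)^2$ for $u\ge1/2$, which gives \eqref{example}. At $t=2+\sqrt2$, the optimal shape jumps from the empty set to an octagon.

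\subsection{Proofs}

We first show that the boundary of $\Lambda$ is negligible. View $\Lambda$ as a subset of $\Z^d$, which projects injectively into $V_n$. Let $\Lambda^{(k)}$ be the set of its points within distance $k$ of $\Z^d\setminus\Lambda$.

\begin{lemm}\label{layer}
We have $|\Lambda|\sim\kappa R^d$ and $|\Lambda^{(k)}|\le C_kR^{d-1}$. For fixed $k$ and $\eps>0$, and $R$ large, every $S\subset V_n$ satisfies
\[
|S\cap\Lambda^{(k)}|\le\eps|S\cap\Lambda|+C_{k,\eps}\gamma(S).
\]
\end{lemm}

\begin{proof}
Let $\|\cdot\|$ be the norm with unit ball $P$. The graph distance from $0$ to $x\in\Z^d$ lies between $\|x\|$ and $\|x\|+C$. For the second bound, write $x$ as a nonnegative combination of neighbors of $0$ with total mass $\|x\|$, and round the coefficients down. It follows that $\bigl|\|x\|-R\bigr|\le C_k$ on $\Lambda^{(k)}$, and the first two claims follow.

Let $I$ be a large integer and $R\ge4I$. For $x\in\Lambda^{(k)}$ and $I<j\le2I$, let $x_j$ be a lattice point nearest to $(1-j/R)x$. Then $\|x_j\|=R-j+O_k(1)$, so $x_j\in\Lambda$. The point $x_j$ determines $j$, and then $x$, up to $C_k$ choices. If $x\in S$, either all $I$ points $x_j$ lie in $S$, or $x$ is within distance $CI$ of an edge of $\partial S$. Thus $|S\cap\Lambda^{(k)}|\le C_kI^{-1}|S\cap\Lambda|+C_I\gamma(S)$.
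\end{proof}

Given $S$, let $f$ be the function equal to $\theta_+$ on $\Lambda\cap S$, to $\theta_-$ on $\Lambda\setminus S$, and to $0$ elsewhere. Write $f(A)=\sum_{x\in A}f(x)$, so that $\Phi(S)=\En(S)+f(\Lambda)$. Since $\gamma(S)\le\V|S|$, we have $\gamma(S)\le\V\En(S)/s$. Apply Lemma \ref{layer} to $S$ and to its complement, and use \eqref{thetasize}. Under the hypotheses of Theorem \ref{exact}, for fixed $k$ and uniformly in $S$,
\begin{equation}\label{errors}
f(\Lambda^{(k)})+e^{-s}\gamma(S)+(|D|+1)\tau=o(\Phi(S)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{exact}, lower bound]
Let $S\in\N$, with $S=\varnothing$ if $B_0\in\F$. For each $U\in\mathcal B(S)$, choose $y\in\Lambda$ at which $S\triangle U$ shows $\F$. Then $B_y$ meets $U$, so $U$ lies in the cube $\Delta_y$ of center $y$ and radius $k=3\ell L_1$.

There are at most $C\gamma(S)$ points $y$ such that $\Delta_y$ meets both $S$ and its complement. The corresponding sets $U$ have total weight at most $Ce^{-s}\gamma(S)$.

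For any other $y$, either $\Delta_y\cap S=\varnothing$ and $U$ shows $\F$ at $y$, or $\Delta_y\subset S$ and $U$ shows $\F^*$ at $y$. The sets with $y\in\Lambda^{(k)}$ then have total weight at most $Cf(\Lambda^{(k)})$. The remaining sets lie in $\Lambda\setminus S$ or in $\Lambda\cap S$ respectively. A translation class has at most $|A|$ members inside a set $A$, so their total weight is at most $(1+Ce^{-s})f(\Lambda)$.

Lemma \ref{lower} and \eqref{errors} now give
\begin{equation}\label{lowS}
\mu(\N)\ge\pi e^{-(1+o(1))\Phi(S)}.
\end{equation}
Take $S$ to be a minimizer; when $B_0\in\F$, the empty set is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}, upper bound]
By passing to subsequences, we may assume that either $h\ge h_0>0$ for all $n$, or $h\to0$. Fix $\eps\in(0,1/10)$ and then a large integer $L$. All estimates below hold for $n$ large, uniformly in the sets $S$ that appear.

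\medskip\noindent\emph{Step 1: one block.}
Tile $\Z^d$ by cubes of side $L$, and call \emph{blocks} those contained in $\Lambda$. They cover $\Lambda\setminus\Lambda^{(L)}$. The core of a block $Q$ consists of its vertices at distance more than $2\ell$ from the complement, and the frame is the rest. Let $A_Q$ be the event that $\F$ is shown at some $y$ with $B_y\subset Q$.

Given a negative frame, the positive part of the core is $U$ with probability $(1-o(1))W(U)$, because nonempty sets have weight at most $e^{-s}$. Each class counted in $\theta_-$ has at least $(L-C)^d$ members in the core, and each of them realizes $A_Q$. For $L$ large, we obtain
\begin{equation}\label{minus}
\mu(A_Q\mid\text{negative frame})\ge(1-\eps)L^d\theta_- .
\end{equation}
Suppose $h\to0$, so that $J\to\infty$. Given a positive frame, the negative part of the core is $U$ with probability $(1-o(1))e^{h|U|-J\gamma(U)}$. In the same way,
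\begin{equation}\label{plus}
\mu(A_Q\mid\text{positive frame})\ge(1-\eps)L^d\theta_+ .
\end{equation}
This is also true if $B_0\in\F$, since the left side then tends to $1$.

\medskip\noindent\emph{Step 2: the case $h\ge h_0$.}
Let $O_Q$ be the event that every vertex of $Q$ is joined to $\mathfrak g$ by an open path within $Q\cup\{\mathfrak g\}$. It forces a negative frame. It holds if all ghost edges of $Q$ are open. It also holds if one of them is open and all edges of $E_n$ within $Q$ are open. Hence
\[
\PP(O_Q^c)\le\min\bigl\{2L^de^{-h},\ 2\V L^de^{-J}+(1-\tanh(h_0/2))^{L^d}\bigr\}\le\eps
\]
for $L$ and then $n$ large. There are at least $(1-\eps)|\Lambda|/L^d$ blocks. Lemma \ref{blocks} and \eqref{minus} give
\begin{equation}\label{strong}
\mu(\N)\le\exp\bigl(-(1-\eps)^3\theta_-|\Lambda|\bigr).
\end{equation}
This suffices, as $M\le\Phi(\varnothing)=\theta_-|\Lambda|$. If $a+b\le0$, then $h\to\infty$ and $\pi=1$. So \eqref{strong} and \eqref{lowS} with $S=\varnothing$ prove the last assertion of the theorem.

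From now on $h\to0$, hence $J\to\infty$ and $d\ge2$. We replace $\theta_+$ by $\min(\theta_+,\theta_-)$. This does not change $M$, and it preserves \eqref{thetasize}, \eqref{errors} and \eqref{plus} as far as the bounds $e^s\tau\le\theta_+\le Ce^{-s}$ and their consequences are concerned.

\medskip\noindent\emph{Step 3: the skeleton.}
Let $k_0=\max(L,8\ell m/\eps)$. Call an animal $\Gamma$ \emph{minor} if
\[
\operatorname{diam}\Gamma\le k_0,\qquad\text{or if}\qquad \widehat\Gamma\cap D=\varnothing\ \text{ and }\ h|\widehat\Gamma|\le1,
\]
and \emph{major} otherwise. Minor animals are short.

Let $Y=Y(\sigma)$ be the union of the sets $U_\Gamma$ over the minor contours of $\sigma$. Let $\xi$ be the symmetric difference of $\sigma$ and all these sets. The contours of $\xi$ are the major contours of $\sigma$. The \emph{skeleton} $\Sigma=\Sigma(\sigma)$ is the union of the clusters of $\xi$ that meet $D$.

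Boundary edges of distinct clusters are at distance more than $2\ell-2\rho\ge\ell$. So $\partial\Sigma$ is a union of major contours of $\sigma$. Thus $\Sigma$ belongs to the collection $\mathcal S$ of sets whose contours are all major and whose clusters all meet $D$. Moreover,
\begin{equation}\label{agree}
\sigma\text{ and }\Sigma\text{ agree on }(D\cup\Sigma)\setminus Y .
\end{equation}

We claim that
\begin{equation}\label{admissible}
\sigma\in\N\quad\Longrightarrow\quad\Phi(\Sigma)\ge M .
\end{equation}
If $B_0\in\F$, then $\Phi\ge\theta_-|\Lambda|=M$ everywhere. Otherwise we show that $\Sigma\in\N$. Let $y\in\Lambda$. If $\Sigma\cap B_y$ is empty or equal to $B_y$, it is not a translate of a member of $\F$. If not, $B_y$ contains an edge of a major contour $\Gamma$ of $\sigma$.

Suppose that $B_y$ meets $U_{\Gamma'}$ for a minor contour $\Gamma'$ of $\sigma$. Then $\widehat{\Gamma'}$ meets $D$, so $\operatorname{diam}\Gamma'\le k_0$. The cube of radius $\ell$ around an endpoint of $\Gamma$ contains no endpoint of $\Gamma'$, so it lies inside or outside $U_{\Gamma'}$. One such cube contains $B_y$ and thus lies inside. Since $\Gamma$ is an animal, they all do. This gives $\operatorname{diam}\Gamma\le k_0$, a contradiction. Hence $B_y\cap Y=\varnothing$, and $\Sigma\cap B_y=\sigma\cap B_y$ by \eqref{agree}. This proves \eqref{admissible}.

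\medskip\noindent\emph{Step 4: conditioning on the frames.}
Consider a block with a monochrome frame. Each edge of $\partial\sigma$ has an endpoint in its core or an endpoint outside the block. Edges of these two kinds are at distance more than $2\ell-2\rho\ge\ell$. Those of the first kind therefore form contours of diameter at most $L$. These contours are minor, and their sets $U_\Gamma$ lie in the block. Modifying the core changes neither $\partial\xi$ nor $\xi$ outside the block, so it does not change $\xi$.

Condition on all spins outside the cores of the blocks with monochrome frames. This determines $\Sigma$, as well as the numbers $n_-$ and $n_+$ of negative and positive frames. Those cores are conditionally independent. By \eqref{minus} and \eqref{plus},
\[
\mu(\N\cap\{\Sigma=S\})\le\EE\Bigl[\mathbf 1_{\Sigma=S}\exp\bigl(-(1-\eps)L^d(\theta_-n_-+\theta_+n_+)\bigr)\Bigr].
\]
Fix $S\in\mathcal S$, let $f$ be its associated function, and suppose $\Sigma=S$. At most $\gamma(S)$ blocks meet both $S$ and its complement. On any other block $f$ is constant. If such a block misses $Y$, then \eqref{agree} shows that it is positive when it lies in $S$ and negative otherwise. Therefore
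\begin{align*}
L^d(\theta_-n_-+\theta_+n_+)&\ge f(\Lambda)-f(\Lambda^{(L)})-L^d\theta_-\gamma(S)-L^df(Y)\\
&\ge f(\Lambda)-\eps\Phi(S)-L^df(Y),
\end{align*}
by \eqref{errors}. It follows that
\begin{equation}\label{cond}
\mu(\N\cap\{\Sigma=S\})\le e^{-f(\Lambda)+2\eps\Phi(S)}\,\EE\bigl[\mathbf 1_{\Sigma=S}\,e^{L^df(Y)}\bigr].
\end{equation}

\medskip\noindent\emph{Step 5: erasing the skeleton.}
If $\Sigma(\sigma)=S$, put $\sigma'=\sigma\triangle S$. Its contours are those of $\sigma$ that are not in $\partial S$. Hence $Y(\sigma')=Y(\sigma)$ and $\gamma(\sigma)=\gamma(\sigma')+\gamma(S)$. Also, by \eqref{agree},
\[
|\sigma|=|\sigma'|+|S|-2|S\setminus\sigma|\ge|\sigma'|+|S|-2|S\cap Y|.
\]
So $W(\sigma)\le W(S)W(\sigma')e^{2h|S\cap Y|}$. Let $\varphi=L^df+2h\mathbf 1_S$. Since $\sigma\mapsto\sigma'$ is injective,
\begin{equation}\label{flip}
\EE\bigl[\mathbf 1_{\Sigma=S}\,e^{L^df(Y)}\bigr]\le e^{-\En(S)}\,\EE\, e^{\varphi(Y)} .
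\end{equation}

Every minor contour has $\varphi(U_\Gamma)\le2$. For those of diameter at most $k_0$, this is because $\max\varphi\to0$. For the others, $f$ vanishes on $U_\Gamma$ and $2h|U_\Gamma|\le2$. Since $e^t\le1+4t$ on $[0,2]$, the variable $e^{\varphi(Y)}$ is at most the product of $1+4\varphi(U_\Gamma)$ over the minor contours of $\sigma$.

Expand this product. Distinct contours of $\sigma$ are disjoint sets of edges, so Property \ref{ES} applies with $u=2e^{-J}$. Together with \eqref{peierls}, it gives
\[
\EE\, e^{\varphi(Y)}\le\prod_\Gamma\bigl(1+4\varphi(U_\Gamma)u^{|\Gamma|}\bigr)\le\exp\bigl(4\sqrt u\,\varphi(V_n)\bigr)\le e^{\eps\Phi(S)},
\]
where $\Gamma$ runs over all possible minor contours, and we used $\varphi(V_n)\le2L^d\Phi(S)$. With \eqref{cond} and \eqref{flip}, this yields $\mu(\N\cap\{\Sigma=S\})\le e^{-(1-3\eps)\Phi(S)}$. By \eqref{admissible},
\begin{equation}\label{sum}
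\mu(\N)\le e^{-(1-4\eps)M}\sum_{S\in\mathcal S}e^{-\eps\En(S)} .
\end{equation}

\medskip\noindent\emph{Step 6: counting skeletons.}
The sum in \eqref{sum} must be bounded in terms of $D$, although the torus may be arbitrarily larger. We compare its terms with probabilities of disjoint events, as in the classical percolation bound on the number of lattice animals \cite[Section 4.2]{G1}.

Let $\lambda=\eps J$, and let $\mathcal K$ be the set of all possible short major contours. Select each $\Gamma\in\mathcal K$ independently with probability $e^{-\lambda|\Gamma|}/(1+e^{-\lambda|\Gamma|})$. Fix a set $T$ with no short contour. Let $\zeta$ be the symmetric difference of $T$ and the sets $U_\Gamma$ of the selected contours.

For $S\in\mathcal S$ with $T(S)=T$, let $S^+$ be the union of $D$ and of the vertices within distance $2\ell$ of $S$. Let $G_S$ be the following event: among the $\Gamma\in\mathcal K$ whose hull meets $S^+$, exactly the short contours of $S$ are selected. On $G_S$ we have $\zeta\cap S^+=S$, so $S$ is the union of the clusters of $\zeta$ that meet $D$. The events $G_S$ are therefore disjoint. Their probabilities satisfy
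\[
\Pr(G_S)\ge e^{-\lambda(\gamma(S)-\gamma(T))}\exp\Bigl(-\sum_{\Gamma\in\mathcal K:\ \widehat\Gamma\cap S^+\ne\varnothing}e^{-\lambda|\Gamma|}\Bigr).
\]

We bound the last sum by \eqref{peierls}. Major animals have at least $k_0/(2\ell)\ge4m/\eps$ edges. So those whose hull meets $D$ contribute at most $|D|e^{-2mJ}\le|D|\tau$. A major animal whose hull misses $D$ has $h|\widehat\Gamma|>1$. There is none if $h=0$, and otherwise it has at least $ch^{-1/d}$ edges. These animals contribute at most
\[
C|S|\exp(-c\lambda h^{-1/d})\le C\lambda^{-d}h|S|\le\eps h|S|.
\]
Hence $e^{-\eps\En(S)}\le e^{|D|\tau}e^{-\lambda\gamma(T)}\Pr(G_S)$.

Sum over $S$, and then over $T$. A set $T$ is determined up to complementation by its contours, and long animals have hull $V_n$. Using \eqref{peierls} once more,
\[
\sum_{S\in\mathcal S}e^{-\eps\En(S)}\le2e^{|D|\tau}\prod_{\Gamma\text{ long}}(1+e^{-\lambda|\Gamma|})\le3e^{|D|\tau}.
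\]
Finally, $|D|\tau\le\eps M$ by \eqref{errors}. So \eqref{sum} gives $\mu(\N)\le3e^{-(1-5\eps)M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Since $w\ge e^{-ms}$, we have $s\to\infty$. The case $a+b\le0$ follows from Theorem \ref{exact} and Lemma \ref{layer}. In the other case, $\theta_-|\Lambda|\ge w|\Lambda|\to\infty$, and it suffices to show that $M\sim\theta_-|\Lambda|$. Clearly,
\[
\min(\theta_-,\theta_++h)\,|\Lambda|\le M\le\theta_-|\Lambda| .
\]
Passing to subsequences, we may thus assume that $h\to0$, $J\to\infty$, $d\ge2$ and $B_0\notin\F$. We prove that $\theta_+\ge(1-o(1))\theta_-$.

Let $\gamma_0$ be the perimeter of a local configuration of weight $w$. Since $J>h\beta$, the family $\F$ contains every local configuration of perimeter greater than $\gamma_0$, and none of smaller perimeter. By Lemma \ref{convex}, the sets counted in $\theta_-$ have perimeter at least $\gamma_0$. So $\theta_-\le Ce^{-J\gamma_0}$, and the sets of perimeter exactly $\gamma_0$ contribute $(1-o(1))\theta_-$.

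If some $\zeta\in\F$ has $\gamma(\zeta^*)<\gamma_0$, then $\theta_+\ge W(\zeta^*)\ge\theta_-$ for $n$ large. Assume there is no such $\zeta$. Let $U$ be counted in $\theta_-$, with $\gamma(U)=\gamma_0$, and translate it so that $\eta=U\cap B_0\in\F$. Then $\gamma(\eta)=\gamma_0\le\gamma(\eta^*)$. We claim that the inequality is strict.

Let $x=\rho re_1$ if $q<\infty$, and $x=\rho r(1,\dots,1)$ if $q=\infty$. For each neighbor $v$ of $0$, at most one of $x\pm v$ lies in $B_0$. Neither does for $v=e_2$ in the first case, or for $v=e_1-e_2$ in the second. So $x$ has fewer than $\V/2$ neighbors in $B_0$, and adding $x$ to a subset of $B_0\setminus\{x\}$ strictly increases its perimeter. Suppose $\gamma(\eta^*)=\gamma_0$, and add $x$ to whichever of $\eta,\eta^*$ does not contain it. The resulting $\zeta$ has $\gamma(\zeta)>\gamma_0>\gamma(\zeta^*)$, contrary to our assumption.

Thus $\gamma(\eta^*)>\gamma_0$, so $\eta^*\in\F$. This means that $U$ shows $\F^*$ and is also counted in $\theta_+$.
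\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
We first check that $cM'\le M\le CM'$. If $B_0\in\F$, both are of order $\theta_-R^d$. Otherwise $\varnothing$, $V_n$ and $D$ belong to $\N$, and $\gamma(D)\le CR^{d-1}$. This gives $M\le CM'$.

Conversely, let $S\subset V_n$. If $|\Lambda\setminus S|\ge|\Lambda|/2$, then $\Phi(S)\ge c\theta_-R^d$. If not, $\Phi(S)\ge c(\theta_++h)R^d$, and there are two possibilities. Either $|S|\ge n^d/2$, and $\Phi(S)\ge hn^d/2$. Or the edge-isoperimetric inequality in the grid \cite{BL} gives $\gamma(S)\ge c|S|^{(d-1)/d}\ge cR^{d-1}$. In all cases $\Phi(S)\ge cM'$.

If the corollary failed, there would be a sequence of instances along which $(1-\ln\mu(\N))/(1+M')$ tends to $0$ or to infinity. Extract a subsequence of one of three kinds. If $R$ is bounded, numerator and denominator are bounded, by Theorem \ref{bounds}(i). If $s$ is bounded, both are of order $R^d$, by \eqref{thetasize}, Theorem \ref{bounds}(i), and Lemma \ref{blocks} applied to disjoint balls with sure events $O_i$. If $R$ and $s$ tend to infinity, Theorem \ref{exact} applies along the subsequence. Each case gives a contradiction.
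\end{proof}

\begin{thebibliography}{99}
\bibitem{ACRV} M. Abadi, J.-R. Chazottes, F. Redig and E. Verbitskiy. Exponential distribution for the occurrence of rare patterns in Gibbsian random fields. \emph{Comm. Math. Phys.} 246 (2004).
\bibitem{A} D. Aldous. \emph{Probability Approximations via the Poisson Clumping Heuristic}. Springer, 1989.
\bibitem{BL} B. Bollob\'as and I. Leader. Edge-isoperimetric inequalities in the grid. \emph{Combinatorica} 11 (1991).
\bibitem{CR} J.-R. Chazottes and F. Redig. Occurrence, repetition and matching of patterns in the low-temperature Ising model. \emph{J. Stat. Phys.} 121 (2005).
\bibitem{C06} D. Coupier. Poisson approximations for the Ising model. \emph{J. Stat. Phys.} 123 (2006).
\bibitem{C08} D. Coupier. Two sufficient conditions for Poisson approximations in the ferromagnetic Ising model. \emph{Ann. Appl. Probab.} 18 (2008), 1326--1350.
\bibitem{C10} D. Coupier. Geography of local configurations. \emph{Ann. Appl. Probab.} 20 (2010), 806--840.
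\bibitem{DKS} R. Dobrushin, R. Koteck\'y and S. Shlosman. \emph{Wulff Construction: A Global Shape from Local Interaction}. Amer. Math. Soc., 1992.
\bibitem{ES} R. G. Edwards and A. D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38 (1988).
\bibitem{FP} P. A. Ferrari and P. Picco. Poisson approximation for large-contours in low-temperature Ising models. \emph{Physica A} 279 (2000).
\bibitem{G1} G. Grimmett. \emph{Percolation}, 2nd ed. Springer, 1999.
\bibitem{G2} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski. An exponential bound for the probability of nonexistence of a specified subgraph in a random graph. In \emph{Random Graphs '87}, Wiley, 1990, 73--87.
\bibitem{JPPS} M. Jenssen, W. Perkins, A. Potukuchi and M. Simkin. Non-existence probabilities and lower tails in the critical regime via Belief Propagation. arXiv:2604.04652 (2026).
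\bibitem{MNPS} F. Mousset, A. Noever, K. Panagiotou and W. Samotij. On the probability of nonexistence in binomial subsets. \emph{Ann. Probab.} 48 (2020), 493--525.
\bibitem{SS} R. H. Schonmann and S. B. Shlosman. Constrained variational problem with applications to the Ising model. \emph{J. Stat. Phys.} 83 (1996).
\end{thebibliography}

\end{document}
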